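# First-order transition from exponential to algebraic decay in the modified Goldstone model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modified Goldstone model is the linear O(2) model with an additional kinetic term $b|\nabla\psi^2|^2$. We determine its phase structure on the square lattice at small quartic coupling $\lambda$, with complete proofs. The structure depends on one ratio $g$ of the two kinetic terms. For $g>1$ there is a first-order transition, and we obtain its temperature, latent heat and density jump exactly to leading order. Correlations decay exponentially above it and algebraically below it, and both behaviors coexist at the transition, with an exponent of order $\lambda$ instead of $1/4$. For $g\le1$ the jumps vanish as $\lambda\to0$.

## I. Introduction

At the Berezinskii-Kosterlitz-Thouless (BKT) transition [1], exponential decay of correlations gives way to a power law. The algebraic phase of the XY model was established in Ref. [2], and later by other methods [3,4]. Its critical exponent is $1/4$ [1,5].

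A half-periodic coupling enriches this picture [6]. Kobayashi, Fejős, Chatterjee and Nitta [7] introduced the corresponding model with a fluctuating amplitude, with kinetic coefficients $a=\cos\theta$ and $b=\sin\theta$. Their simulations indicate a first-order transition for $66.0^\circ<\theta<79.6^\circ$ at $\lambda=16$, and for $50.8^\circ<\theta<84.5^\circ$ at $\lambda=8$. They describe the low-temperature phase as truly long-range ordered. Their approximate renormalization group loses the line of fixed points for $0<\theta<86.8^\circ$ and gives no description of the first-order transition.

The closest rigorous results concern other models. Plaga [8] established algebraic and nematic regions for spins of fixed length, without determining the order of the transitions. First-order transitions have been proved for rotors with strongly nonlinear interactions [9]. The BKT phase is known to survive independent dilution [10]. That result does not apply at phase coexistence, where a droplet of the other phase costs only its perimeter.

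This study has two goals. The first is to prove the first-order transition seen in Ref. [7] and to find its exact threshold at weak coupling. The second is to determine the decay of correlations on both sides, up to and including the transition temperature.

Section II states the result. Section III treats the thermodynamics and Sec. IV the correlation functions, and Sec. V is a summary. Appendix A computes the free energy. Appendix B proves algebraic decay for the XY model with correlated holes.

## II. Model and main result

### A. Modified Goldstone model

We use the lattice Hamiltonian of Ref. [7], with fixed $a,b,\rho_0>0$:

$$
\mathcal H=\sum_{\langle xy\rangle}\Big[a|\psi_x-\psi_y|^2+b|\psi_x^2-\psi_y^2|^2\Big]+\frac\lambda2\sum_x\Big(\frac{|\psi_x|^2}{2}-\rho_0\Big)^2 .
$$

With $u=\psi/\sqrt{2\rho_0}$ we have $\mathcal H/T=\beta K+\kappa W$, where

$$
K=\sum_{\langle xy\rangle}|u_x-u_y|^2\Big(1+\frac g4|u_x+u_y|^2\Big),\qquad W=\sum_x(|u_x|^2-1)^2,
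$$

$$
\beta=\frac{2a\rho_0}{T},\qquad \kappa=\frac{\lambda\rho_0^2}{2T},\qquad g=\frac{8b\rho_0}{a}.
$$

We keep $\kappa$ in a compact interval, so that $\beta\asymp1/\lambda$. A *periodic state* is a subsequential limit of the Gibbs measures on tori of side $n=2^k$, with $N=n^2$ sites. The correlation functions are $G_m(x)=\langle u_0^m\bar u_x^m\rangle$ for $m=1,2$.

### B. Effective potential

Around a background $|u|^2=s$, both field components have stiffness $\beta(1+gs)$. This suggests the potential

$$
V_\kappa(s)=\kappa(s-1)^2+\ln(1+gs),\qquad s\ge0,
$$

which Lemma 1 will justify. Since $V_\kappa(s)-V_\kappa(0)=\ln(1+gs)-\kappa s(2-s)$, the origin is a global minimum exactly when $\kappa\le\kappa_*$, where

$$
\kappa_*=\inf_{0<s<2}\frac{\ln(1+gs)}{s(2-s)} .\tag{1}
$$

The function $(1+gs)V_\kappa'$ is quadratic in $s$. For $\kappa>\kappa_*$ the unique minimizer is its larger root,

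$$
s_\kappa=\frac{g-1+\sqrt{(g+1)^2-2g^2/\kappa}}{2g}<1 .
$$

For $\kappa<\kappa_*$ the unique minimizer is $s_\kappa=0$.

The quotient in (1) equals $\frac g2[1+\frac{1-g}2s+O(s^2)]$. If $g>1$, the infimum is therefore attained at some $s_*\in(0,1)$, and $\kappa_*<g/2$. The minimizer then jumps from $0$ to $s_*$. If $g\le1$, the inequality $\ln(1+gs)\ge gs-gs^2/2$ gives $\kappa_*=g/2$, and $s_\kappa$ is continuous.

### C. Phase diagram

We consider the following two behaviors, for $m=1,2$ and $x\neq0$:

$$
|G_m(x)|\le Ce^{-c\lambda^2|x|},\tag{E}
$$

$$
c|x|^{-C\lambda}\le G_m(x)\le C|x|^{-c\lambda}.\tag{A}
$$

Throughout, $c$ and $C$ are positive constants independent of $\lambda$, $T$ and the state, and $o(1)$ refers to $\lambda\to0$.

**Theorem.** *Fix a compact interval $I\subset(0,\infty)$ with $\kappa_*$ in its interior, and consider temperatures with $\kappa\in I$.*

*(i) Let $g>1$. For all sufficiently small $\lambda$ there is a temperature*

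$$
T_t=\frac{\lambda\rho_0^2}{2\kappa_*}\,(1+o(1))
$$

*such that every periodic state satisfies (E) for $T>T_t$ and (A) for $T<T_t$. Limits of these states as $T\downarrow T_t$ and $T\uparrow T_t$ are Gibbs states at $T_t$, and they satisfy (E) and (A), respectively. The density and the entropy per site jump by*

$$
\Delta\langle|\psi|^2\rangle=2\rho_0s_*+o(1),\qquad \Delta S=\ln(1+gs_*)+o(1).
$$

*(ii) Let $g\le1$ and $\eta>0$. For $\lambda$ sufficiently small, every periodic state satisfies (E) if $\kappa\le g/2-\eta$ and (A) if $\kappa\ge g/2+\eta$, with constants depending on $\eta$. As $\lambda\to0$, the density $\langle|u|^2\rangle$ and the energy per site divided by $T$ converge uniformly on $I$ to the continuous functions $s_\kappa$ and $1+\kappa(1-s_\kappa)^2$.*

In the parametrization of Ref. [7], $\rho_0=1/2$ and $g=4\tan\theta$. Case (i) is then

$$
\arctan\tfrac14\approx14.04^\circ<\theta<90^\circ .
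$$

## III. Thermodynamics

### A. Chessboard estimates: a review

For $L$ a power of two, an *$L$-block* is a square of $(L+1)^2$ sites with corners in $L\mathbb Z^2$. For a plaquette $\square$, let $K_\square$ be half the sum of its edge terms and $W_\square$ a quarter of the sum of its corner terms. Let $K_B$ and $W_B$ be the sums of these over the plaquettes of a block $B$.

The model is reflection positive through lines of sites. For a function $f\ge0$ of one block, invariant under the reflections of the block, put

$$
\mathfrak z(f)=\limsup_{n\to\infty}\Big\langle\prod_{\text{all }B}f_B\Big\rangle_n^{L^2/N}.
$$

The chessboard estimate [11] states that $\mathfrak z$ is subadditive on events, and that for any finite set $A$ of blocks

$$
\Big\langle\prod_{B\in A}f^{(B)}_B\Big\rangle\le\prod_{B\in A}\mathfrak z(f^{(B)})\tag{2}
$$

as $n\to\infty$. For lower semicontinuous functions, (2) passes to periodic states.

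The symmetric transfer operator obeys $\mathrm{Tr}\,\mathcal T^{2n}\le(\mathrm{Tr}\,\mathcal T^n)^2$ for even $n$. Hence $N^{-1}\ln Z_n$ decreases along our tori to a convex function $p(\beta,\kappa)$, and

$$
\mathfrak z(e^{tK_B+t'W_B})=\exp\big(L^2[p(\beta-t,\kappa-t')-p(\beta,\kappa)]\big).\tag{3}
$$

Let $L_\beta$ be the largest power of two not exceeding $\ln\beta$. We decompose a periodic state into components $\nu$ that are ergodic under $L_\beta\mathbb Z^2$. Almost every component is a Gibbs state, and it inherits (2) for any given countable family of functions on blocks of side at most $L_\beta$ (compare Ref. [12]). To see this, truncate the functions and call their product $F$. The ergodic theorem, together with (2) for $k$ distant translates of $F$, bounds the mean of $\nu(F)^k$ by the $k$th power of the right side of (2). Now let $k\to\infty$.

We also use the Peierls argument in the following form. Suppose a random subset of $\mathbb Z^2$ contains each finite set $A$ with probability at most $\epsilon^{|A|}$, with $\epsilon$ small. Then its complement has a unique infinite cluster, which misses the origin with probability $O(\epsilon)$. A path from the origin that avoids this cluster reaches distance $r$ with probability at most $Ce^{-r}$.

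### B. Free energy

For $\delta>0$ let $\Sigma_\kappa=\{s:V_\kappa(s)\le\min V_\kappa+\delta\}$. A block is *good* if $|u_x|^2\in\Sigma_\kappa$ at all its sites and $|u_x-u_y|\le\delta$ on all its edges. Otherwise it is *bad*.

**Lemma 1.** *There is a constant $c_0$ such that, uniformly for $\kappa$ in compact subsets of $(0,\infty)$,*

$$
p(\beta,\kappa)=\ln(\pi/\beta)-c_0-\min_sV_\kappa(s)+o(1)\qquad(\beta\to\infty).\tag{4}
$$

*For each $\delta$ there are $c$ and $L_0$ such that $\mathfrak z(\mathrm{bad})\le e^{-cL^2}$ for $L_0\le L\le L_\beta$ and large $\beta$.*

The proof is in Appendix A. Equations (3), (4) and convexity give

$$
\mathfrak z(e^{tW_\square})\le e^{Ct}\qquad(0\le t\le\kappa/2).\tag{5}
$$

This supplies tightness and uniform integrability for all limits taken below.

Jensen's inequality gives $t\,\nu(\beta K_\square)\le-\ln(1-t)+o(1)$ for small $t$ of either sign. Hence

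$$
\nu(\beta K_\square)=1+o(1).\tag{6}
$$

The ratio $\varepsilon=\kappa/\beta$ does not depend on $T$. Put $h=K_\square+\varepsilon W_\square$. The same argument shows that $-\nu(h)$ is a subgradient of the convex function $\beta\mapsto p(\beta,\varepsilon\beta)$. Consequently,

$$
\nu(h)\ge\nu'(h)\quad\text{for components $\nu$ at $\beta$ and $\nu'$ at $\beta'>\beta$.}\tag{7}
$$

### C. Phase structure

Fix a small $\eta$ and put $\alpha=\eta^2$. The constants in $O(\eta)$ and $O(\alpha)$ will not depend on $\eta$. Call a site *dilute* if $|u|\le\alpha$, and *dense* if $\sigma\le|u|^2\le2$, with $\sigma>\alpha^2$ specified below.

Let $g>1$ and $\sigma=s_*/2$. By Sec. II B and compactness, we can choose $\delta$ so that three properties hold for $\kappa\in I$:

- Each good block is entirely dilute or entirely dense.
- Dilute good blocks require $\kappa<\kappa_*+\eta$, and dense ones require $\kappa>\kappa_*-\eta$.
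- For $|\kappa-\kappa_*|\le2\eta$, dense good blocks have $|u|^2=s_*+O(\eta)$.

Adjacent good blocks have the same type. Apply Lemma 1 and the Peierls argument with $L=L_\beta$. Each component $\nu$ is then either dilute or dense, according to the type of its infinite cluster, and each site lies in that cluster with probability $1-o(1)$.

For $|\kappa-\kappa_*|\le2\eta$, Eqs. (5) and (6) give

$$
\frac{\nu(h)}{\varepsilon}=\frac1{\kappa_*}+O(\eta)+o(1)+\begin{cases}1,&\nu\text{ dilute},\\ (1-s_*)^2,&\nu\text{ dense}.\end{cases}\tag{8}
$$

The two values are separated. By (7), a dense component at some $\beta$ therefore excludes dilute components at every larger $\beta$. Hence there is a single $T_t$, with $|\kappa(T_t)-\kappa_*|\le\eta$, above which all components are dilute and below which all are dense.

By (8), the free energy is not differentiable at $T_t$. The entropy jump is

$$
\beta\,\Delta h=\kappa_*s_*(2-s_*)+O(\eta)+o(1),
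$$

and $\kappa_*s_*(2-s_*)=\ln(1+gs_*)$ by (1). The jump of $\langle|u|^2\rangle$ is $s_*+O(\eta)+o(1)$. Since $\eta$ is arbitrary, we obtain the asymptotics in (i).

For $g\le1$, the set $\Sigma_\kappa$ shrinks uniformly to $\{s_\kappa\}$ as $\delta\to0$. Together with (5) and (6), this proves the convergence in (ii). For suitable $\delta$ and $\sigma$, all good blocks are dilute when $\kappa\le g/2-\eta$, and all are dense when $\kappa\ge g/2+\eta$.

It remains to prove (A) when all components are dense and (E) when all are dilute. In the dilute case we have

$$
g-2\kappa\ge\eta .\tag{9}
$$

The bounds will be uniform in $T$, so they pass to the limits at $T_t$. These limits are Gibbs states because the local specification is continuous.

## IV. Correlation functions

### A. Algebraic decay

Write $u_x=r_xe^{i\vartheta_x}$ and condition on the amplitudes on the torus. The phases then have the weight

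$$
\exp\sum_{\langle xy\rangle}\sum_{m=1,2}J^{(m)}_{xy}\cos m(\vartheta_x-\vartheta_y),\qquad J^{(1)}_{xy}=2\beta r_xr_y,\quad J^{(2)}_{xy}=\tfrac12\beta g\,r_x^2r_y^2 .
$$

*Upper bound.* Following Ref. [13], shift $\vartheta_z$ by $i\phi_z$, where

$$
\phi_z=\frac{c_1}\beta\ln_+\frac{|x|}{1+|z|}.
$$

The couplings on the sides of a plaquette are at most $C\beta(1+W_\square)$. The conditional correlation is therefore at most

$$
\exp\Big[-\phi_0+\sum_\square t_\square(1+W_\square)\Big].
$$

Here $0\le t_\square\le C/\beta$ and $\sum t_\square\le Cc_1^2\beta^{-1}(1+\ln|x|)$. The Cauchy-Schwarz inequality, (2) and (5) give

$$
G_m(x)\le C|x|^{-(c_1-Cc_1^2)/\beta}.
$$

Choosing $c_1$ small proves the upper bound in (A).

*Lower bound.* We use the following result, proved in Appendix B.

**Proposition 2.** *Let $\ell_0$ exceed an absolute constant. Let $\mathfrak B$ be a random set of edges of $\mathbb Z^2$ such that, for each finite set $A$ of faces with mutual distances greater than $\ell_0$,*

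$$
\mathbb P(\text{every face of $A$ has a side in }\mathfrak B)\le(\ell_0^{-8}/3)^{|A|}.
$$

*Consider the XY model with coupling $J$ on the edges outside $\mathfrak B$, in a sufficiently large finite ball with free boundary conditions. For $J\ge J_0(\ell_0)$ and any $x\ne y$, with probability at least $3/4$,*

$$
\langle\cos(\vartheta_x-\vartheta_y)\rangle\ge\tfrac14|x-y|^{-C(\ell_0)/J}.
$$

Take $L$ large but independent of $\beta$, set $\ell_0=10L$, and let $\mathfrak B$ consist of the edges of bad $L$-blocks. The hypothesis follows from Lemma 1, because $5e^{-cL^2}\le\ell_0^{-8}/3$ for large $L$.

By Ginibre's inequality [14], the conditional correlations are nonnegative and increase with every coupling. To bound $G_m$, keep only the couplings $J^{(m)}$ inside a finite ball. This is an XY model in the variables $m\vartheta$. The resulting bound is a continuous function of finitely many amplitudes, so it passes to the periodic state.

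The origin is dense with probability $1-o(1)$. In that case its whole component in the complement of $\mathfrak B$ is dense, and all couplings there are at least $c\beta$. A second use of Ginibre's inequality and Proposition 2 give $G_m(x)\ge c|x|^{-C/\beta}$. This proves (A).

### B. Mixing at small amplitude

The bare mass term is negative, so the dilute phase is stabilized only by fluctuations. We exploit this through a coupling of Langevin dynamics, a method used for gradient fields in Ref. [15].

From now on $L=L_\beta$, and $\ell\in[\beta^2,2\beta^2]$ is a multiple of $L$. Let $\Lambda_r=[-r,r]^2$. For boundary values $|v|\le\alpha$, let $\pi^v_r$ be the Gibbs measure in $\Lambda_r$ conditioned on $|u|\le\alpha$ everywhere.

**Lemma 3.** *Suppose a dilute component exists, and let $r\in\{\ell,10\ell\}$. Any two measures $\pi_r^v$ and $\pi_r^{v'}$ can be coupled so that*

$$
\mathbb E\sum_{x\in\Lambda_{r/2}}|u_x-u'_x|^2\le\beta^{-100}.
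$$

*Proof. Step 1: a reference boundary condition.* Call a block *deficient* if $\beta K_B<(1-\alpha)L^2$. Applying (2)–(4) to $e^{-\alpha\beta K_B}$ bounds the probability of this by

$$
\exp\big(L^2[\alpha(1-\alpha)-\ln(1+\alpha)+o(1)]\big)\le e^{-cL^2}.
$$

This is smaller than any power of $1/\beta$. In a dilute component, all of $\Lambda_r$ is dilute with probability at least $1/2$. Hence there is a boundary condition $v_0$ such that, under $\pi_r^{v_0}$, a deficient block occurs with probability at most $C\beta^4e^{-cL^2}$. It suffices to couple every $\pi_r^{v'}$ with $\pi_r^{v_0}$.

*Step 2: monotonicity on a block.* Let $|u|,|u'|\le\alpha$ and $\xi=u-u'$. On an edge put

$$
z=u_x-u_y,\quad w=u_x+u_y,\quad \zeta=\xi_x-\xi_y,\quad \upsilon=\xi_x+\xi_y .
$$

The second derivative of the edge term $K_e=|z|^2(1+g|w|^2/4)$ in the direction $\xi$ is

$$
2|\zeta|^2\Big(1+\frac g4|w|^2\Big)+\frac g2|z|^2|\upsilon|^2+2g\,(z\cdot\zeta)(w\cdot\upsilon).
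$$

Along the segment from $u$ to $u'$ we have $|w|\le2\alpha$ and $|\upsilon|\le4\alpha$, and $z$ changes by at most $|\zeta|$. By Young's inequality, the second derivative is everywhere on the segment at least

$$
|\zeta|^2+\frac g2(1-O(\alpha))\,K_e(u)\,|\upsilon|^2 .
$$

The second derivative of $(|u_x|^2-1)^2$ is at least $-4|\xi_x|^2$.

Let $M$ be the maximum of $|\xi|$ on $B$, and let $d$ be the oscillation of $\xi$ on $B$. Then $|\upsilon|\ge2(M-d)_+$ and $d^2\le2L\sum_{e\subset B}|\zeta_e|^2$. Put $H_B=\beta K_B+\kappa W_B$. If $B$ is not deficient for $u$, then

$$
\xi\cdot\big(\nabla H_B(u)-\nabla H_B(u')\big)\ge\frac{\beta d^2}{4L}+2g(1-O(\alpha))L^2(M-d)_+^2-4\kappa L^2M^2\ge\eta L^2M^2.\tag{10}
$$

The last step uses $(M-d)_+^2\ge(1-\alpha)M^2-d^2/\alpha$, together with $\beta\gg L^3$ and (9).

*Step 3: dynamics.* Run stationary Langevin diffusions $u$ and $u'$ for $\pi_r^{v_0}$ and $\pi_r^{v'}$. Use the same noise for both, with normal reflection at $|u_x|=\alpha$ [15]. The disc is convex, so reflection cannot increase $|\xi_x|$. Define

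$$
\omega_x=\exp[-\beta^{-3/2}\,\mathrm{dist}(x,\Lambda_{r/2})],\qquad\Phi(t)=\mathbb E\sum_{x\in\Lambda_r}\omega_x|\xi_x(t)|^2 .
$$

On a block, $\omega$ varies by a relative amount $O(L\beta^{-3/2})$. The gradient $\nabla_xH_B$ is $C\beta$-Lipschitz. Inserting the weights in (10) thus causes an error $O(L^3\beta^{-1/2})M^2$, which is negligible compared with $\eta L^2M^2$.

On the boundary, $\omega\le e^{-\sqrt\beta/2}$. Summing over blocks, and bounding the contribution of the deficient event by its supremum, gives

$$
\Phi'\le-c\,\Phi+\beta^C\big(e^{-cL^2}+e^{-\sqrt\beta/2}\big).
$$

At a large time, the pair $(u,u')$ is the required coupling. ∎

### C. Exponential decay

Write $u=X+iY$. The part of $-\mathcal H/T$ on an edge that changes sign with $Y_x$ is

$$
j_{xy}=2\beta Y_xY_y(1+gX_xX_y).
$$

Given $u$, open the edges independently with probabilities $1-e^{-2(j_{xy})_+}$, as in Ref. [16]. Reversing $Y$ on a finite open cluster preserves the joint law. Between dilute sites, open edges join equal signs of $Y$.

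Say that $\Lambda_{10\ell}$ is *crossed* if an open path inside $\Lambda_{4\ell}$ joins two sites $x,y$ with $|x-y|_\infty>\ell$. We claim that

$$
\pi^v_{10\ell}(\text{crossed})\le\beta^{-5}\quad\text{for every }v.\tag{11}
$$

First take $v=0$. All boundary edges are closed, so

$$
\mathbb E[Y_xY_y]=\mathbb E[\,|Y_xY_y|\,;\,x\leftrightarrow y].
$$

Condition on the field outside the interior of $x+\Lambda_\ell$, and use Lemma 3 to compare with zero boundary values there. This gives $\mathbb E[Y_xY_y]\le\beta^{-50}$. A site with $|Y|\le\tau$ has an open edge with probability at most $C\beta\tau$. Hence

$$
\mathbb P(x\leftrightarrow y)\le C\beta\tau+\tau^{-2}\beta^{-50}.
$$

Take $\tau=\beta^{-15}$ and sum over the $O(\beta^8)$ pairs. The crossing probability is at most $C\beta^{-6}$. The opening probabilities are $C\beta$-Lipschitz in $u$, so Lemma 3 extends the estimate to every $v$. This proves (11).

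Now let $\nu$ be a dilute component. Partition the plane into cells of side $\ell$ centered on $\ell\mathbb Z^2$. Call a cell *spoiled* if the translate of $\Lambda_{10\ell}$ around it contains a bad block, or if that box is entirely dilute and crossed.

Among $k$ spoiled cells with disjoint boxes, at least half are spoiled for the same reason. Lemma 1 handles the first reason. The Markov property and (11) handle the second. The probability that all $k$ cells are spoiled is therefore at most

$$
2^k\max\big(C\beta^4e^{-cL^2},\beta^{-5}\big)^{k/2}.
$$

Every finite set of cells contains a fixed fraction with disjoint boxes, so the Peierls argument applies.

The infinite cluster of unspoiled cells is dilute, because $\nu$ is. An open path of diameter greater than $20\ell$ crosses the box of every cell it visits, so it avoids this cluster. Thus open clusters are finite, and $\mathbb P(0\leftrightarrow x)\le Ce^{-c|x|/\ell}$.

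By the O(2) symmetry of the periodic state, $G_m(x)=2\langle\mathrm{Im}\,u_0^m\,\mathrm{Im}\,u_x^m\rangle$. Reversing the cluster of the origin cancels the contribution of $\{0\not\leftrightarrow x\}$. The Cauchy-Schwarz inequality and (5) now give (E), since $\ell\asymp\lambda^{-2}$. This completes the proof of the theorem.

## V. Summary

At weak coupling, the modified Goldstone model has a first-order transition whenever $8b\rho_0>a$. Its origin is the entropy $-\ln(1+gs)$ produced by the field-dependent stiffness. The functions $G_1$ and $G_2$ change from exponential to algebraic decay at the same temperature, so no nematic phase intervenes.

Within the temperature range of the theorem, the low-temperature phase is algebraic for every $0<\theta<90^\circ$. It has no true long-range order in $G_1$ or $G_2$. In this regime, the loss of the fixed line found in Ref. [7] cannot mean that the algebraic phase is absent.

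The theorem has three limitations. The required smallness of $\lambda$ is not explicit, so nothing is claimed for $\lambda=8$ or $16$. For $g\le1$ we show that the jumps vanish to leading order, which does not decide the order of the transition at fixed $\lambda$. Finally, the two-step region, where $\theta\to90^\circ$ as $\lambda\to0$, is not treated.

## Appendix A: Free energy

Let $\epsilon_k=4-2\cos k_1-2\cos k_2$ and $c_0=\int\ln\epsilon_k\,d^2k/(2\pi)^2$. With one site held fixed, the integral of $e^{-\beta'\sum|\nabla u|^2}$ equals $\exp\big(N[\ln(\pi/\beta')-c_0]+o(N)\big)$. Write $p_0=\ln(\pi/\beta)-c_0$.

*Lower bound.* Let $s$ minimize $V_\kappa$. Restrict the integral to $u=\sqrt s+v$ with $|\mathrm{Re}\,v_x|,|\mathrm{Im}\,v_x|\le\tau$. On this set

$$
\beta K\le\beta'\sum|\nabla v|^2,\quad \beta'=\beta(1+gs+C\tau),\qquad \kappa W\le N[\kappa(s-1)^2+C\tau].
$$

Insert the factor $e^{-\sqrt\beta\sum|v|^2}\le1$. The unrestricted Gaussian integral is then $\prod_k\pi/(\beta'\epsilon_k+\sqrt\beta)$, and each coordinate has variance at most $\beta^{-1/2}$.

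By Šidák's inequality [17], the probability of the restriction is at least the product of the one-coordinate probabilities, which is $(1-o(1))^{2N}$. Letting $\tau\to0$ after $\beta\to\infty$ gives

$$
p\ge p_0-\min V_\kappa-o(1).\tag{A1}
$$

*Upper bounds.* Choose $M>1$ with $\kappa(M^2-1)^2/2>\min V_\kappa+\delta$, and then a small mesh $\tau$ dividing $M$. Call a block *rough* if some edge has $|\nabla u|>\tau/(2L)$. On every other block, $u$ oscillates by at most $\tau$. Put such a block in class $j$ if $\min_B|u|\in[j\tau,(j+1)\tau)$ with $j\tau<M$, and in class $\infty$ if $\min_B|u|\ge M$.

For each class $E$, let $p_E$ be the upper limit of $N^{-1}\ln Z_n$ with all blocks restricted to $E$. Then $\mathfrak z(E)=e^{L^2(p_E-p)}$.

In class $j$, put $s_j=(j\tau)^2$. Every edge has stiffness at least $\beta(1+gs_j-C\tau)$, so

$$
p_j\le p_0-V_\kappa(s_j)+C\tau .
$$

In class $\infty$, use half of the potential as a penalty and the rest to confine one site. This gives

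$$
p_\infty\le p_0-\kappa(M^2-1)^2/2 .
$$

If all blocks are rough, then $K\ge N\tau^2/(8L^4)$. Using half of $K$ as a penalty gives

$$
p_{\rm rough}\le p_0+\ln2-\beta\tau^2/(16L^4).
$$

The classes cover all configurations, so $\sum_E\mathfrak z(E)\ge1$. Hence $p\le\max_Ep_E+L^{-2}\ln(M/\tau+2)$. Taking $\beta\to\infty$, then $L\to\infty$, then $\tau\to0$ proves the upper bound in (4).

For $\tau$ small compared with $\delta$, a bad block is rough, or of class $\infty$, or of a class $j$ with $V_\kappa(s_j)\ge\min V_\kappa+\delta/2$. By (A1) and subadditivity,

$$
\mathfrak z(\mathrm{bad})\le(M/\tau+2)\,e^{-\delta L^2/4}
$$

for $L\le\ln\beta$ and large $\beta$. This proves Lemma 1.

## Appendix B: The XY model with correlated holes

We prove Proposition 2 by removing vortices scale by scale, in the spirit of Ref. [2]. The main tool is the inequality of Regev and Stephens-Davidowitz [18], which was brought to the BKT problem in Ref. [4]. The geometric bookkeeping adapts the island construction of Ref. [19].

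### 1. Releasing one constraint

Let $\rho(v)=e^{-|v|^2/2}$. For a closed subgroup $\Gamma$ of a Euclidean space, with Haar measure $dv$, put

$$
f_\Gamma(\gamma)=\int_\Gamma\rho(v+\gamma)\,dv\Big/\int_\Gamma\rho(v)\,dv .
$$

Reference [18] proves $f_\Gamma(v+\gamma)+f_\Gamma(v-\gamma)\ge2f_\Gamma(v)f_\Gamma(\gamma)$ for lattices. Integrating out the identity component extends this to closed subgroups. Averaging over cosets gives

$$
\int\rho(v+\gamma)\,dm\ge f_\Gamma(\gamma)\int\rho(v)\,dm\tag{B1}
$$

for every even, $\Gamma$-invariant positive measure $m$. In particular, $f_\Gamma$ increases with $\Gamma$.

**Lemma 4.** *Let $w\in\Gamma$ with $0<|w|\le1$, and let $6e^{-2\pi^2/|w|^2}\le q\le1$. Then*

$$
f_\Gamma(\gamma)\ge(1-q)f_{\Gamma+\mathbb Rw}(\gamma)+q\,\mathbf 1_{\gamma\perp w}\,f_{\Gamma\cap w^\perp}(\gamma).
$$

*Proof.* Let $\Pi$ be the projection onto $w^\perp$, and put $z=e^{-2\pi^2/|w|^2}$. Poisson summation gives

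$$
\sum_{k\in\mathbb Z}\rho(v+kw)\propto\rho(\Pi v)\,\Theta\Big(\frac{v\cdot w}{|w|^2}\Big),\qquad\Theta(s)=1+2\sum_{k\ge1}z^{k^2}\cos2\pi ks .
$$

Write $\Theta=(1-3z)+\Theta_1$, where $0\le\Theta_1\le6z$. Insert this into both integrals defining $f_\Gamma$, now taken over $\Gamma/\mathbb Zw$.

The constant parts have ratio $f_{\Gamma+\mathbb Rw}(\gamma)$. The $\Theta_1$ parts are nonnegative, and they carry a fraction $q'\le6z$ of the denominator.

If $\gamma\perp w$, the $\Theta_1$ parts are the integrals of $\rho(\cdot+\gamma)$ and $\rho$ against one even measure, which is invariant under $\Gamma\cap w^\perp$. By (B1), their ratio is at least $f_{\Gamma\cap w^\perp}(\gamma)$. This proves the bound with $q'$ in place of $q$. Since $f_{\Gamma+\mathbb Rw}\ge f_{\Gamma\cap w^\perp}$, we may increase $q'$ to $q$. ∎

### 2. Dual representation

Define the scales $\ell_{k+1}=\ell_k^{3/2}$ and $R_k=\ell_{k+1}/10$. Let $M\ge0$ be the smallest index with $\ell_M\ge|x-y|$. Write $B(z,r)$ for a Euclidean ball, and put $\Omega=B(x,100\ell_M)$. We identify each edge with its dual edge, which joins two faces. By Ginibre's inequality we may delete all edges that touch a face outside $\Omega$.

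The XY weight is a mixture of Villain weights [4,20]. Precisely, the Bessel functions satisfy

$$
I_k(J)/I_0(J)=\int e^{-k^2s/2}\,\mu_J(ds)
$$

for a probability measure $\mu_J$ on $(0,\infty)$. The Villain partition function is a sum over integer flows and decreases in each $s_e$. The Villain correlation also decreases in each $s_e$, by Ginibre's inequality [10]. By the Harris inequality, the XY correlation is at least the average of the Villain correlation over independent $s_e$ with law $\mu_J$.

For $t\le1$ we have

$$
\mu_J(s>t)\le\frac{1-I_1(J)/I_0(J)}{1-e^{-t/2}}\le\frac C{Jt}.
$$

Choose $t=C(\ell_0)/J$ so that this is at most $\ell_0^{-8}/12$. Delete the edges with $s_e>t$, and raise the other $s_e$ to $t$. Both changes lower the correlation.

A *configuration* consists of a set $D$ of deleted edges and a set $P$ of *pinned* faces. Let $\Gamma(D,P)$ be the group of real functions $\varphi$ on faces that vanish outside $\Omega$, have $\nabla\varphi=0$ on $D$, and are integers on $P$. We embed it in edge space by $\varphi\mapsto\sqrt t\,\nabla\varphi$.

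Let $\gamma$ be the unit flow along a path from $x$ to $y$ avoiding $D$, and set

$$
F(D,P)=f_{\Gamma(D,P)}(\sqrt t\,\gamma).
$$

Set $F=0$ if there is no such path. Two choices of path differ by the gradient of an integer function in $\Gamma(D,P)$, so $F$ is well defined. When all faces are pinned, $F$ is the Villain correlation. By (B1), deleting edges lowers $F$.

Suppose $\chi\in\Gamma(D,P)$ equals $1$ on a set $P_0\subset P$ and $0$ on $P\setminus P_0$. Suppose also that the faces of $P_0$ are all joined through deleted edges. Then $\Gamma(D,P)+\mathbb R\chi=\Gamma(D,P\setminus P_0)$. For any edge set $D'$ containing the support of $\nabla\chi$, Lemma 4 gives

$$
F(D,P)\ge(1-q)F(D,P\setminus P_0)+qF(D\cup D',P),\tag{B2}
$$

provided $t\|\nabla\chi\|^2\le1$ and $6\exp(-2\pi^2/t\|\nabla\chi\|^2)\le q\le1$. Indeed, if some path avoids $D\cup D'$, it is orthogonal to $\nabla\chi$. If no path does, the last term is zero.

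We read (B2) as an independent coin toss. Success unpins $P_0$, and failure deletes $D'$. After any finite sequence of such moves, the initial $F$ is at least the expectation of the final $F$.

### 3. Removing the pins

Visit the faces one at a time. Whenever the current face has no deleted side, apply (B2) with $\chi$ its indicator and $D'$ its four sides. For large $J$ we may take $q=\ell_0^{-8}/15$. Afterwards every pinned face has a deleted side. Let $S_0$ be the set of faces with a deleted side.

We now construct sets $S_0\supset S_1\supset\dots\supset S_M$. Call $z\in S_k$ *isolated* if $S_k$ has no point at a distance in $(\ell_k,R_k]$ from $z$. Choose a maximal family of isolated points with mutual distances greater than $\ell_k$, and call them *centers*. Their mutual distances then exceed $R_k$.

Each center $c$ will receive one coin. On success we remove $S_k\cap B(c,\ell_k)$ from $S_k$, and declare the edges inside $B(c,3\ell_k)$ *cleared*. What remains is $S_{k+1}$. Inductively, every $S_k$ contains all faces outside $\Omega$, so centers are farther than $R_k$ from those faces.

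We maintain the following invariant:

> At the start of round $k$, all pinned faces and all endpoints of uncleared deleted edges lie within distance $\ell_k$ of $S_k$.

To handle the cleared edges, define a map $\psi_j$ of the plane for each completed round $j$. Around each successful center $c$, it collapses $B(c,4\ell_j)$ to $c$ and is affine in the radius out to $R_j/2$. Elsewhere it is the identity. It moves points by at most $4\ell_j$ and has Lipschitz constant $(1-8\ell_j/R_j)^{-1}$.

For large $\ell_0$, the composition $\Psi_k=\psi_{k-1}\circ\dots\circ\psi_0$ is therefore 2-Lipschitz and moves points by at most $\ell_k$. It is constant on each ball $B(c,3\ell_j)$ cleared at a round $j<k$, because $\Psi_j$ maps that ball into $B(c,4\ell_j)$.

At a center $c$ of round $k$, first delete all edges inside $B(c,3\ell_k)$. Put $\chi(z)=\phi(|\Psi_k(z)-c|)$, where $\phi$ equals $1$ up to $4\ell_k$, equals $0$ beyond $R_k/4$, and interpolates logarithmically.

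Then $\chi=1$ on $B(c,3\ell_k)$, and $\nabla\chi$ is supported inside $B(c,R_k/3)$. The gradient vanishes on all previously cleared edges. By the invariant and isolation, every pin and every uncleared deleted edge lies inside $B(c,3\ell_k)$ or outside $B(c,R_k/2)$. This includes the edges deleted at other centers in the same round. Hence $\chi$ is admissible in (B2), with $P_0$ the set of pins in $B(c,3\ell_k)$.

At distance $r$ from $c$ we have $|\nabla\chi|\le C/(r\ln\ell_k)$, so $\|\nabla\chi\|^2\le C/\ln\ell_k$. For $t$ below an absolute constant, we can therefore apply (B2) with $q=\ell_k^{-16}$ and with $D'$ the edges inside $B(c,R_k/3)$.

On success, everything within distance $\ell_k$ of the removed points is unpinned or cleared. On failure, the new deletions lie within $\ell_{k+1}$ of $c\in S_{k+1}$. The invariant is preserved in both cases.

### 4. Conclusion

Let $A$ be a set of faces whose distances from one another and from the complement of $\Omega$ exceed $\ell_k$. We claim that

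$$
\mathbb P(A\subset S_k)\le\ell_k^{-8|A|}.\tag{B3}
$$

For $k=0$, each face of $A$ has a side in $\mathfrak B$, or a side with $s_e>t$, or a failed coin at itself or a neighbor. Summing over these reasons gives a factor $\ell_0^{-8}(\frac13+\frac4{12}+\frac5{15})=\ell_0^{-8}$ per face.

A point of $S_{k+1}$ either has a partner in $S_k$ at a distance in $(\ell_k,R_k]$, or lies within $\ell_k$ of a center whose coin failed. For a set $A$ admissible at level $k+1$, its points together with their partners are admissible at level $k$, and the coins involved are distinct. The factor per point is thus at most

$$
CR_k^2\big(\ell_k^{-16}+\ell_k^{-16}\big)\le\ell_k^{-12}=\ell_{k+1}^{-8}.
$$

This proves (B3).

Let $\mathcal G$ be the event that $S_M$ misses $B(x,50\ell_M)$ and that, for every $j<M$, the set $S_j$ misses $B(x,R_j)\cup B(y,R_j)$. By (B3),

$$
\mathbb P(\mathcal G^c)\le C\sum_j\ell_j^{-5}\le1/10 .
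$$

On $\mathcal G$, the ball $B(x,48\ell_M)$ contains no pins and no uncleared deleted edges. Moreover, $\Psi_M$ is the identity near $x$ and $y$, and it reduces distances to these points by at most a factor of two.

Choose a map $\Xi:\mathbb R^2\setminus\{x,y\}\to\mathbb R/\mathbb Z$ with windings $+1$ at $x$ and $-1$ at $y$, constant outside $B(x,3|x-y|)$, and with $|\nabla\Xi|\le C/\mathrm{dist}(\cdot,\{x,y\})$. A cutoff of $\frac1{2\pi}\arg\frac{z-x}{z-y}$ has these properties.

The increments of $\Xi\circ\Psi_M$ along dual edges define a unit flow $j$ from $x$ to $y$. It is supported in $B(x,5\ell_M)$, vanishes on $D$, and satisfies $\|j\|^2\le C\ln\ell_M$.

Take the path $\gamma$ inside the support of $j$. Then $j-\gamma=\nabla\varphi$, where $\varphi$ vanishes on all pins, so $\mathbb R\varphi\subset\Gamma(D,P)$. Monotonicity in $\Gamma$ gives

$$
F\ge e^{-t\|j\|^2/2}\ge\ell_M^{-Ct}\ge\tfrac12|x-y|^{-C(\ell_0)/J}.
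$$

The last step uses $\ell_M\le\max(\ell_0,|x-y|^{3/2})$ and that $J$ is large. By Markov's inequality, $\mathbb P(\mathcal G\mid\mathfrak B)\ge1/2$ with probability at least $4/5$. This proves Proposition 2. ∎
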